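\documentclass[11pt]{article}
\usepackage[hmargin=2.3cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\cur}[1]{[\![#1]\!]}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
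\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\dA}{dA}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Div}{div}

\title{A Mass Identity and Sharp Stability of the Positive Mass Theorem for K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Positive Mass Theorem for asymptotically Euclidean (AE) K\"ahler manifolds is stable in the pointed intrinsic flat sense in complex dimension two, and in no higher dimension. The main step is a Schwarz lemma: on an AE K\"ahler surface with nonnegative scalar curvature, the blow-down map to $\C^2$ does not increase distances. If the ADM mass is $\m$, we deduce that the complement of a set of volume $\OO(\m^2)$ and boundary area $\OO(\m^{3/2})$ is at unpointed Gromov--Hausdorff distance $\OO(\sqrt\m)$ from $\R^4$, with universal constants. This holds for the ambient distance as well as for the induced length metric. In every complex dimension at least three, we give explicit K\"ahler metrics with positive scalar curvature, no closed minimal hypersurfaces and mass tending to zero whose limit is not Euclidean. In all dimensions, we also sharpen Klemmensen's mass inequality to an identity.
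\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

A complete connected K\"ahler manifold $(X^{2m},g,J)$, $m\geq2$, is \emph{asymptotically Euclidean} (AE) if outside a compact set it is a finite union of ends, each diffeomorphic to the complement of a ball in $\R^{2m}$, on which
\begin{equation}\label{AE}
|\del^k(g_{ij}-\delta_{ij})|=\OO(r^{-\tau-k}),\qquad k=0,1,2,
\end{equation}
for some $\tau>m-1$. There is in fact only one end \cite{HL}. If the scalar curvature $R_g$ is integrable, the \emph{ADM mass}
\begin{equation}\label{ADM}
\m(g)=c_m\lim_{r\to\infty}\int_{S_r}(g_{kl,k}-g_{kk,l})\nu_l\dA,\qquad c_m=\frac{(m-1)!}{4(2m-1)\pi^m},
\end{equation}
does not depend on the chart \cite{Bar}. The Positive Mass Theorem goes back to Schoen--Yau \cite{SY} and Witten \cite{Wit}, and its K\"ahler case is due to Hein--LeBrun \cite{HL}. It says that $R_g\geq0$ implies $\m(g)\geq0$, with equality only for Euclidean space.

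The stability problem asks in what sense a manifold of small mass is almost Euclidean. Two phenomena stand in the way of Gromov--Hausdorff (GH) convergence. The first is the formation of deep gravitational wells. These have little volume, which led Lee and Sormani \cite{LS} to conjecture stability in the intrinsic flat distance of Sormani--Wenger \cite{SW}, for three-manifolds without interior closed minimal surfaces. The second is the formation of shortcuts, as in the examples of Lee--Naber--Neumayer \cite{LNN}. Kazaras and Xu \cite{KX} used shortcuts, which they call drawstrings, to disprove the Lee--Sormani conjecture.

The general stability theorems avoid both phenomena by excision. Building on the mass inequality of Bray--Kazaras--Khuri--Stern \cite{BKKS}, Dong and Song \cite{DS} showed that three-manifolds with mass tending to zero converge to $\R^3$ in the pointed GH sense after sets $Z_i$ with $\area(\del Z_i)\to0$ are removed. For K\"ahler manifolds with $R_g\geq0$, Klemmensen \cite{Kle} proved
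\begin{equation}\label{KleIneq}
\m(g)\geq c_m\int_X\Big(\frac12|\nabla^2x_1|^2+\frac12|\nabla^2x_2|^2+R_g|\nabla x_1|^2\Big)\dvol_g,
\end{equation}
where $x_1+ix_2$ is a holomorphic coordinate function, and deduced the corresponding excision theorem. Wang and Zhang \cite{WZ} have since proved the excision theorem for Riemannian manifolds of every dimension. In these results the complement of $Z_i$ carries its induced length metric $\hat d_{g_i}$. They do not control the volume of $Z_i$, and they allow shortcuts through $Z_i$. Excision can be avoided under a lower Ricci bound and uniform asymptotics \cite{KKL,Kle,BX}.

Merkel \cite{Mer} recently showed that wells do occur for K\"ahler metrics on $\C^2$. This leaves the question whether K\"ahler metrics can form shortcuts, and whether the K\"ahler analogue of the Lee--Sormani conjecture holds. We answer it, for pointed convergence, in every dimension.

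\subsection{Results and Structure of the Paper}

Section \ref{SecAE} recalls the holomorphic blow-down map $\Psi=(z_1,\dots,z_m)\colon X\to\C^m$. In Section \ref{SecMass} we first show that \eqref{KleIneq} remains true with the Hessian terms doubled, and that it is then an equality.

\begin{mtheorem}[Theorem \ref{ThmIdentity}]\label{A}
Let $(X^{2m},g,J)$ be an AE K\"ahler manifold with integrable scalar curvature, and let $x_1+ix_2$ be a component of $\Psi$. Then
\[
\m(g)=c_m\int_X\big(|\nabla^2x_1|^2+|\nabla^2x_2|^2+R_g|\nabla x_1|^2\big)\dvol_g .
\]
\end{mtheorem}

An integral bound on the Hessian does not exclude shortcuts, as Theorem \ref{E} below shows. On surfaces we exclude them by a pointwise estimate. Write $g_0$ for the Euclidean metric.

\begin{mtheorem}[Theorem \ref{ThmSchwarz} and Proposition \ref{PropT}]\label{B}
Let $(X^4,g,J)$ be an AE K\"ahler surface with nonnegative and integrable scalar curvature. Then $g\geq\Psi^*g_0$, and every Euclidean ball $B_r\subset\C^2$ of radius $r$ satisfies
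\begin{equation}\label{VolComp}
\frac{\pi^2}{2}r^4\leq\vol_g\Psi^{-1}(B_r)\leq\frac{\pi^2}{2}\big(r^2+3\m(g)\big)^2 .
\end{equation}
\end{mtheorem}

The usual proof of a Schwarz lemma applies the Bochner formula to $dz_j$, and so involves the Ricci curvature. We argue by duality. The form $d\bar z_j$ is a harmonic spinor for the canonical spin$^c$ structure, so its value at a point can be recovered from a fundamental solution of the opposite chirality. On a surface that solution lies in $\Lambda^{0,0}\oplus\Lambda^{0,2}$, where the Weitzenb\"ock formula contains only the scalar curvature.

Section \ref{SecStab} derives two stability theorems. The first strengthens the excision theorems of \cite{Kle,WZ} for K\"ahler surfaces. It controls the ambient distance $d_g$ and the volume of the excised set, and it is global, with a rate that cannot be improved (Remark \ref{RemSharp}).

\begin{mtheorem}[Theorem \ref{ThmExcision}]\label{C}
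There is a universal constant $C$ such that every surface as in Theorem \ref{B}, of mass $\m$, contains a compact set $Z$ with $\vol_g(Z)\leq C\m^2$, $\area_g(\del Z)\leq C\m^{3/2}$ and
\[
|\Psi(x)-\Psi(y)|\leq d_g(x,y)\leq\hat d_g(x,y)\leq|\Psi(x)-\Psi(y)|+C\sqrt\m\qquad\text{for all }x,y\in X\setminus Z.
\]
For both $d_g$ and $\hat d_g$, we have $d_{GH}(X\setminus Z,\R^4)\leq C\sqrt\m$.
\end{mtheorem}

Here area means Hausdorff measure. If $\Ric_g\geq-c\,\m^{-1}g$ for a small universal $c$, the GH estimate holds on all of $X$ (Corollary \ref{CorRicci}). For surfaces, this removes the uniform asymptotics from \cite[Theorem C]{Kle}. The second stability theorem needs neither excision nor a Ricci bound, and it allows closed minimal hypersurfaces.

\begin{mtheorem}[Theorem \ref{ThmFlat}]\label{D}
Let $(X_i^4,g_i,J_i)$ be AE K\"ahler surfaces with nonnegative and integrable scalar curvature and $\m(g_i)\to0$. Let $p_i\in X_i$ satisfy
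\begin{equation}\label{noncollapse}
\liminf_{i\to\infty}\vol_{g_i}B_{g_i}(p_i,s)>0\qquad\text{for every }s>0.
\end{equation}
Then for every $r>0$ the balls $\bar B_{g_i}(p_i,r)$ converge to the Euclidean ball of radius $r$ in the intrinsic flat sense, and their volumes converge to its volume.
\end{mtheorem}

Condition \eqref{noncollapse} says that the base points do not sink into a well. It is necessary for the conclusion, and it holds for any choice of $p_i\in X_i\setminus Z_i$. In Section \ref{SecEx} we show that the Schwarz lemma and both stability theorems fail in all higher dimensions.

\begin{mtheorem}[Theorem \ref{ThmEx}]\label{E}
For every $m\geq3$ and $\epsilon\in(0,1)$ there are uniformly AE K\"ahler metrics $g_i$ on $\C^m$ with positive and integrable scalar curvature, without closed minimal hypersurfaces, and with
\[
(1-\epsilon)g_0\leq g_i\leq(1+\epsilon)g_0,\qquad\m(g_i)\to0,
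\]
such that $(\C^m,d_{g_i},0)$ converges in the pointed GH and intrinsic flat senses to a space that is not isometric to $\R^{2m}$.
\end{mtheorem}

\section{Asymptotically Euclidean K\"ahler Manifolds}\label{SecAE}

\subsection{The Blow-Down Map}

We use the following structure theorem of Hein--LeBrun \cite{HL}, in the form given in \cite[Theorem 2.1]{Kle}.

\begin{theorem}\label{ThmStructure}
Let $(X^{2m},g,J)$ be an AE K\"ahler manifold. There are a proper holomorphic map $\Psi=(z_1,\dots,z_m)\colon X\to\C^m$ and a finite set $P\subset\C^m$ such that $\Psi$ is a biholomorphism over $\C^m\setminus P$, and \eqref{AE} holds in the coordinates $z_j=x_{2j-1}+ix_{2j}$ for some $\tau>m-1$.
\end{theorem}

We take $P$ minimal, so that $E=\Psi^{-1}(P)$ is the zero set of $dz_1\wedge\dots\wedge dz_m$, and we identify $X\setminus E$ with $\C^m\setminus P$. The K\"ahler form of $g$ is $\omega$. A subscript $0$ marks Euclidean objects and their pullbacks to $X$, as in $\omega_0=\frac i2\sum dz_j\wedge d\bar z_j$. Lebesgue measure is written $|\cdot|$, and $\Delta=\Div\nabla$.

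\subsection{The ADM Mass and the Volume Form}

Define
\[
f=\log\frac{\omega^m}{\omega_0^m}\colon X\to(-\infty,+\infty].
\]
This function is smooth on $X\setminus E$, tends to $+\infty$ along $E$, and tends to $0$ at infinity. The next lemma is the computation behind the mass formula of \cite{HL}.

\begin{lemma}\label{LemFlux}
We have $\Delta f=-R_g$ on $X\setminus E$. If $R_g$ is integrable, then
\[
\m(g)=-c_m\lim_{r\to\infty}\int_{S_r}\del_\nu f\dA,
\]
where the normal and the area form may be those of $g$ or of $g_0$.
\end{lemma}

\begin{proof}
The Ricci form is $-i\del\delbar f$, which gives the first claim. The $x_l$ are harmonic, so $g_{kl,k}=\frac12g_{kk,l}+\OO(r^{-2\tau-1})$. Also $\del_lf=\frac12g_{kk,l}+\OO(r^{-2\tau-1})$. The integrand in \eqref{ADM} is therefore $-\del_\nu f+\OO(r^{-2\tau-1})$, and the error does not contribute because $2\tau+1>2m-1$.
\end{proof}

\section{The Mass Identity and the Schwarz Lemma}\label{SecMass}

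\subsection{Obtaining the Mass from a Divergence Identity}

We combine the Bochner formula for harmonic coordinates, as used by Bartnik \cite{Bar}, with the Einstein tensor $\Ein=\Ric-\frac12R_g\,g$, whose relation to the mass is classical (see \cite{MT}).

\begin{lemma}\label{LemDiv}
Let $x$ be the real part of a holomorphic function on a K\"ahler manifold, and put $V_g=\nabla|\nabla x|^2-2x\Ein(\nabla x)$. Then
\[
\Div V_g=2|\nabla^2x|^2+R_g|\nabla x|^2 .
\]
\end{lemma}

\begin{proof}
The tensor $\Ein$ is divergence free and $J$-invariant, while $\nabla^2x$ is $J$-anti-invariant. Thus $\langle\Ein,\nabla^2x\rangle=0$ and $\Div(x\Ein(\nabla x))=\Ein(\nabla x,\nabla x)$. Subtract twice this from $\Delta|\nabla x|^2=2|\nabla^2x|^2+2\Ric(\nabla x,\nabla x)$.
\end{proof}

\begin{theorem}\label{ThmIdentity}
On an AE K\"ahler manifold with integrable scalar curvature,
\[
\m(g)=c_m\int_X\big(|\nabla^2x_1|^2+|\nabla^2x_2|^2+R_g|\nabla x_1|^2\big)\dvol_g .
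\]
The same holds for the other components of $\Psi$.
\end{theorem}

\begin{proof}
Take $x=x_1$. Since $\nabla x_2=J\nabla x_1$, the integrand equals $\Div V_g$, and it is integrable by \eqref{AE}. By Lemma \ref{LemFlux}, it suffices to show that the flux of $Y(\omega)=V_g+\nabla f$ through $S_r$ tends to zero.

The expression $Y$ makes sense for every K\"ahler metric on an open subset of $\C^m$. It satisfies $Y(\omega_0)=0$ and
\[
\Div_gY(\omega)=2|\nabla^2x|^2+R_g(|\nabla x|^2-1).
\]
The right-hand side vanishes to second order at $\omega_0$. Hence the linearization $Y'$ of $Y$ at $\omega_0$ satisfies $\Div_0Y'(h)=0$ for every smooth closed real $(1,1)$-form $h$. If $h$ is defined on all of $\C^m$, the Euclidean flux of $Y'(h)$ through every sphere is therefore zero.

The closed current $\Psi_*\omega-\omega_0$ on $\C^m$ equals $i\del\delbar\phi$ for a real distribution $\phi$, which is smooth off $P$. Cutting off $\phi$ near $P$ gives a smooth closed form $h$ on $\C^m$ that equals $\omega-\omega_0$ near infinity. There
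\[
|Y(\omega)-Y'(h)|\leq C\big(|h||\del h|+r|\del h|^2+r|h||\del^2h|\big)=\OO(r^{-2\tau-1}).
\]
Replacing the normal and area form of $g$ by those of $g_0$ causes an error of the same order. So the flux of $Y(\omega)$ is $\OO(r^{2m-2-2\tau})$, which tends to zero.
\end{proof}

\subsection{The Dirac Operator and the Schwarz Lemma}

From here to the end of Section \ref{SecStab}, $X$ is an AE K\"ahler \emph{surface} with nonnegative and integrable scalar curvature, and $\m=\m(g)$. Note that $c_2=1/(12\pi^2)$.

Let $\Sp^+=\Lambda^{0,0}\oplus\Lambda^{0,2}$ and $\Sp^-=\Lambda^{0,1}$. Since $g$ is K\"ahler,
\[
D=\sqrt2(\delbar+\delbar^*)=\sum_{j=1}^4e_j\cdot\nabla_{e_j}
\]
is a Dirac operator for the Levi-Civita connection. It exchanges $\Sp^+$ and $\Sp^-$, Clifford multiplication by a unit vector is an isometry, and $D^2$ is the Hodge Laplacian. The Weitzenb\"ock formulas for functions and for $(0,2)$-forms give
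\begin{equation}\label{Weitz}
D^2\psi=\nabla^*\nabla\psi+\tfrac12R_g\,\psi^{0,2}\qquad\text{for sections $\psi$ of }\Sp^+.
\end{equation}
Dirac operators have been used to study the mass since \cite{Wit}; see \cite{AH} for an argument with the fundamental solution and \cite{Gho} for the almost K\"ahler setting. Our first lemma is an instance of the refined Kato inequality \cite{CGH}.

\begin{lemma}\label{LemKato}
If $\psi$ is a local section of $\Sp^+$ with $D\psi=0$, then $|\psi|^{2/3}$ is subharmonic where $\psi\neq0$.
\end{lemma}

\begin{proof}
At a given point, choose an orthonormal frame such that $\nabla|\psi|$ is a multiple of $e_1$. Then $|\nabla|\psi||\leq|\nabla_{e_1}\psi|$, and $D\psi=0$ gives $|\nabla_{e_1}\psi|^2\leq3\sum_{j\geq2}|\nabla_{e_j}\psi|^2$. Hence $|\nabla\psi|^2\geq\frac43|\nabla|\psi||^2$. By \eqref{Weitz},
\[
|\psi|\Delta|\psi|\geq|\nabla\psi|^2-|\nabla|\psi||^2\geq\tfrac13|\nabla|\psi||^2,
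\]
which is equivalent to $\Delta|\psi|^{2/3}\geq0$.
\end{proof}

\begin{lemma}\label{LemFund}
Let $p\in X$ and $\xi\in\Sp^-_p$ with $|\xi|=1$. There is a locally integrable section $\psi$ of $\Sp^+$, smooth away from $p$ and tending to zero at infinity, such that $D\psi=\xi\delta_p$ and
\begin{equation}\label{pole}
|\psi|=\frac{1+o(1)}{2\pi^2\,d_g(p,\cdot)^3}\qquad\text{near }p.
\end{equation}
\end{lemma}

\begin{proof}
On $\R^4$ the solution is $-y\cdot\xi/(2\pi^2|y|^4)$. In normal coordinates at $p$, this is the leading term of a parametrix of the elliptic operator $D$ applied to $\xi\delta_p$. After cutting off, we obtain a compactly supported $\psi_0$, smooth away from $p$ and satisfying \eqref{pole}, with $D\psi_0=\xi\delta_p+\eta$ for some $\eta\in C_c^\infty(\Sp^-)$.

The space $D(C_c^\infty(\Sp^+))$ is dense in $L^2(\Sp^-)$. Indeed, a form $\beta$ orthogonal to it satisfies $D\beta=0$. It is an $L^2$ harmonic form on a complete manifold, so it is closed. As it has type $(0,1)$, its conjugate is a holomorphic $1$-form. By Hartogs' theorem, the coefficients of $\bar\beta$ on $\C^2\setminus P$ extend to entire functions. They are square integrable near infinity, so they vanish.

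Choose $\sigma_k\in C_c^\infty(\Sp^+)$ with $D\sigma_k\to\eta$ in $L^2$. The Sobolev inequality on the AE manifold $X$ and \eqref{Weitz} give
\[
\|\sigma\|_{L^4}\leq C_X\|\nabla\sigma\|_{L^2}\leq C_X\|D\sigma\|_{L^2}\qquad\text{for }\sigma\in C_c^\infty(\Sp^+).
\]
So $\sigma_k$ converges in $L^4$ to a solution of $D\sigma=\eta$, which is smooth. Put $\psi=\psi_0-\sigma$. Near infinity, $|\psi|^2$ is square integrable, and it is subharmonic by \eqref{Weitz}. The mean value inequality on unit balls shows that it tends to zero.
\end{proof}

\begin{theorem}\label{ThmSchwarz}
The map $\Psi\colon(X,g)\to(\C^2,g_0)$ is $1$-Lipschitz. Moreover $f\geq0$, and
\begin{equation}\label{Schwarz}
\omega_0\leq\omega\leq e^f\omega_0\qquad\text{on }X\setminus E.
\end{equation}
\end{theorem}

\begin{proof}
Fix $p,\xi,\psi$ as in Lemma \ref{LemFund}. Let $\Gamma>0$ be the Green function with $-\Delta\Gamma=4\pi^2\delta_p$ that tends to zero at infinity. Then
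\[
\Gamma=(1+o(1))\,d_g(p,\cdot)^{-2}\ \text{ near }p,\qquad\Gamma=(1+o(1))\,r^{-2}\ \text{ at infinity}.
\]
The second formula is the standard expansion of a decaying harmonic function on an AE end \cite{Bar}. Its coefficient is $1$ because the whole flux $4\pi^2$ passes through the only end.

For $\epsilon>0$, the function $(2\pi^2|\psi|)^{2/3}-(1+\epsilon)\Gamma$ is negative near $p$ and tends to zero at infinity. By Lemma \ref{LemKato} it is subharmonic wherever it is positive. The maximum principle shows that it is nowhere positive. Letting $\epsilon\to0$, we obtain
\begin{equation}\label{kernel}
|\psi|\leq\frac{\Gamma^{3/2}}{2\pi^2},\qquad\text{and hence}\qquad\limsup_{r\to\infty}\int_{S_r}|\psi|\dA_g\leq1 .
\end{equation}

Now let $z=a_1z_1+a_2z_2$ with $|a_1|^2+|a_2|^2=1$, and put $\beta=d\bar z/\sqrt2$. This is a smooth section of $\Sp^-$, and $D\beta=0$ because $\bar z$ is harmonic. Also $|\beta|=|\nabla\operatorname{Re}z|$ tends to $1$ at infinity. Green's formula for $D$ on the region enclosed by $S_r$ gives
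\[
|\langle\xi,\beta(p)\rangle|=\Big|\int_{S_r}\langle\nu\cdot\psi,\beta\rangle\dA_g\Big|\leq\sup_{S_r}|\beta|\int_{S_r}|\psi|\dA_g .
\]
By \eqref{kernel}, the left-hand side is at most $1$. As $p$ and $\xi$ were arbitrary, $|\nabla\operatorname{Re}z|\leq1$ on $X$. Every real linear functional of norm one on $\C^2$ has the form $\operatorname{Re}z$, so $\|d\Psi\|\leq1$.

Thus the eigenvalues $\lambda_1,\lambda_2$ of $\omega$ with respect to $\omega_0$ are at least $1$. Their product is $e^f$, which gives the remaining claims.
\end{proof}

\subsection{Area and Volume Comparison}

By Theorem \ref{ThmSchwarz}, $T=\omega-\omega_0$ is a closed \emph{semipositive} $(1,1)$-form on $X$. We estimate it using three classical facts about a closed positive $(1,1)$-current $\Theta$ on $\C^2$.
\begin{enumerate}[(a)]
\item The ratio $(\pi r^2)^{-1}\int_{B_r}\Theta\wedge\omega_0$ is nondecreasing in $r$ \cite[Section III.5]{Dem}. Its limit $\gamma$ as $r\to\infty$ does not depend on the center of the balls.
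\item If $\gamma<\infty$, then $\Theta=\frac i\pi\del\delbar v$ with $v$ plurisubharmonic and $v\leq\gamma\log^+|z|+\text{const}$. Indeed, by the Skoda--El Mir theorem \cite[Section III.2]{Dem}, $\Theta$ extends to a closed positive current of degree $\gamma$ on $\mathbb{CP}^2$, where the $\del\delbar$-lemma applies.
\item A locally bounded plurisubharmonic function $v$ with this growth satisfies $\int_{\C^2}(\frac i\pi\del\delbar v)^2\leq\gamma^2$ \cite[Section 5.6]{Kli}.
\end{enumerate}

\begin{prop}\label{PropT}
For every ball $B_r\subset\C^2$ and every affine complex line $\ell\subset\C^2\setminus P$,
\[
\int_{\Psi^{-1}(B_r)}T\wedge\omega_0\leq3\pi^2\m r^2,\qquad\int_\ell T\leq3\pi\m,\qquad\int_XT^2\leq(3\pi\m)^2 .
\]
Consequently \eqref{VolComp} holds.
\end{prop}

\begin{proof}
Let $\Theta=\Psi_*T$. Near infinity,
\[
T\wedge\omega_0=(\lambda_1+\lambda_2-2)\dvol_0=\big(f+\OO(r^{-2\tau})\big)\dvol_0 .
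\]
By Lemma \ref{LemFlux}, the Euclidean mean $\bar f(r)$ of $f$ over $S_r$ satisfies $-2\pi^2r^3\bar f'(r)\to12\pi^2\m$. Thus $\bar f(r)=(3\m+o(1))r^{-2}$. Since $\tau>1$, it follows that $\int_{B_r(0)}\Theta\wedge\omega_0=3\pi^2\m r^2+o(r^2)$, that is, $\gamma=3\pi\m$.

The first estimate now follows from (a). The potential $v$ in (b) is smooth off $P$. Its restriction to $\ell$ is subharmonic with growth at most $\gamma\log|z|$, which gives the second estimate. For the third, apply (c) to $\max(v,-j)$ and let $j\to\infty$. Finally, $\dvol_g=\frac12\omega_0^2+T\wedge\omega_0+\frac12T^2$ gives \eqref{VolComp}.
\end{proof}

In particular, $\m=0$ forces $T=0$, and then $\Psi$ is an isometry. In that case the stability theorems hold with $Z=\emptyset$, so we assume $\m>0$ in the next section.

\section{Stability of the Positive Mass Theorem on K\"ahler Surfaces}\label{SecStab}

In this section $C$ denotes universal constants. Replacing $(g,\Psi)$ by $(\lambda^2g,\lambda\Psi)$ multiplies $\m$ by $\lambda^2$ and leaves $f$ unchanged, so we may assume $\m=1$ when proving scale invariant statements. Excising along a well chosen level set and joining points by generic segments are ideas of Dong--Song \cite{DS}. Here we use the level sets of $f$, and Proposition \ref{PropT} makes the error independent of the distance between the points.

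\subsection{The Superlevel Sets of $f$}

\begin{lemma}\label{LemLevel}
Suppose $\m=1$. For all $t>0$,
\begin{equation}\label{energy}
\int_{\{f<t\}}|df|_0^2\dvol_0\leq\int_{\{f<t\}}|df|_g^2\dvol_g\leq12\pi^2t,\qquad|\{f\geq t\}|\leq Ct^{-2}.
\end{equation}
There is a regular value $t_*\in(1,2)$ of $f$ with $\area_0\{f=t_*\}\leq C$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{Schwarz}, since $\dvol_g=e^f\dvol_0$. For a regular value $s>0$, integrate $\Delta f\leq0$ over the part of $\{f<s\}$ enclosed by $S_r$ and let $r\to\infty$. Lemma \ref{LemFlux} gives $\int_{\{f=s\}}|df|_g\dA_g\leq12\pi^2$, and the coarea formula gives the second inequality.

The function $\min\{(f-t/2)_+,t/2\}$ is compactly supported on $\C^2$ and constant near $P$. Applying the Euclidean Sobolev inequality to it gives $t^2|\{f\geq t\}|^{1/2}\leq Ct$. Finally, by Cauchy--Schwarz,
\[
\int_1^2\area_0\{f=t\}\,dt=\int_{\{1<f<2\}}|df|_0\dvol_0\leq C.\qedhere
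\]
\end{proof}

The set $\{f\geq1\}$ also has controlled volume for $g$, although $e^f$ has no uniform bound on it.

\begin{lemma}\label{LemVol}
We have $\vol_g\{f\geq1\}\leq C\m^2$.
\end{lemma}

\begin{proof}
Let $\m=1$. Since $\omega^2\leq T^2+2\,\omega\wedge\omega_0$, Proposition \ref{PropT} and the symmetry between $z_1$ and $z_2$ reduce the claim to
\begin{equation}\label{mixed}
\int_{\{f\geq1\}}\omega\wedge dx_1\wedge dx_2\leq C .
\end{equation}
Fix a smooth $\chi\colon\R\to[0,1]$ supported in $(\frac12,4)$ and equal to $1$ on $[1,2]$. For $t\geq1$, the function $\eta=\chi(f/t)$ has compact support in $\C^2\setminus P$. For $s\in\C$ let $\ell_s=\{z_1=s\}$, and put
\[
A(s)=\int_{\ell_s}\eta^2\omega,\qquad V=\int_\C A=\int_X\eta^2\,\omega\wedge dx_1\wedge dx_2=\int_X\eta^2|\nabla x_1|^2\dvol_g<\infty .
\]
The function $A$ is smooth and compactly supported. Integration along the fibers commutes with $d$, and $d\omega=0$. So for every $1$-form $\alpha$ on $\C$ with $|\alpha|\leq1$,
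\[
\Big|\int_\C dA\wedge\alpha\Big|=\Big|\int_Xd(\eta^2)\wedge\omega\wedge z_1^*\alpha\Big|\leq C\int_X\eta|\nabla\eta||\nabla x_1|\dvol_g\leq C\sqrt{V/t}.
\]
Here we used $\int|\nabla\eta|^2\dvol_g\leq C/t$, which follows from \eqref{energy}. The Sobolev inequality in the plane now gives
\begin{equation}\label{AL2}
\|A\|_{L^2}\leq C\|dA\|_{L^1}\leq C\sqrt{V/t}.
\end{equation}

Let $\mathcal B$ be the set of $s$ such that $\ell_s$ meets $P$ or $\int_{\ell_s\cap\{f<t\}}|df|_0^2\dA_0>\pi t/16$. By \eqref{energy}, $|\mathcal B|\leq C$. For $s\notin\mathcal B$, the function $u=\min\{1,(4f/t-1)_+\}$ on $\ell_s$ has compact support and Dirichlet energy $\mathcal E(u)\leq\pi/t$. Carleman's inequality for planar condensers (see \cite{PS}) states that
\[
\area_0\{u=1\}\leq e^{-4\pi/\mathcal E(u)}\area_0\{u>0\}.
\]
On the support of $\eta$ we have $u=1$, and $\omega\leq e^{4t}\omega_0$ by \eqref{Schwarz}. Hence
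\[
A(s)\leq e^{4t}\area_0\{u=1\}\leq\area_0\big(\ell_s\cap\{f>t/4\}\big)\qquad\text{for }s\notin\mathcal B.
\]
Together with \eqref{energy} and \eqref{AL2}, this yields
\[
V\leq|\{f>t/4\}|+|\mathcal B|^{1/2}\|A\|_{L^2}\leq Ct^{-2}+C\sqrt{V/t}.
\]
So $V\leq C/t$. Summing over $t=1,2,4,\dots$ proves \eqref{mixed}.
\end{proof}

\subsection{Gromov--Hausdorff Stability}

\begin{theorem}\label{ThmExcision}
There is a compact set $Z\subset X$ such that $f<2$ on $X\setminus Z$, $\vol_g(Z)\leq C\m^2$, $\area_g(\del Z)\leq C\m^{3/2}$, and
\begin{equation}\label{dist}
|\Psi(x)-\Psi(y)|\leq d_g(x,y)\leq\hat d_g(x,y)\leq|\Psi(x)-\Psi(y)|+C\sqrt\m
\end{equation}
for all $x,y\in X\setminus Z$, where $\hat d_g$ is the length metric of $X\setminus Z$. For both metrics, $d_{GH}(X\setminus Z,\R^4)\leq C\sqrt\m$.
\end{theorem}

\begin{proof}
Let $\m=1$. With $t_*$ from Lemma \ref{LemLevel}, regard $M=\{f<t_*\}$ as an open subset of $\R^4$. Its boundary $\Sigma$ is smooth and compact, $\area_0(\Sigma)\leq C$, and $|\R^4\setminus M|\leq C$. On $\overline M$ we have $g_0\leq g\leq e^2g_0$.

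\medskip\noindent\textbf{Part 1: good points.} Put
\[
\Phi(x)=\int_\Sigma|x-y|^{-3}\dA_0(y),\qquad G=\{x\in M:\Phi(x)\leq\pi^2/4\}.
\]
By the area formula, the directions in $S^3$ of the rays from $x\in M$ that meet $\Sigma$ have measure at most $\Phi(x)$. For $x\in G$, this is at most $\frac18$ of the measure of $S^3$.

For a large universal $K$, the region $|x-y|\geq K$ contributes at most $\pi^2/8$ to $\Phi$. The remaining part of $\Phi$ has $L^1$-norm $2\pi^2K\area_0(\Sigma)$. Chebyshev's inequality therefore gives $|\R^4\setminus G|\leq C$. The set $\R^4\setminus G$ is also bounded.

\medskip\noindent\textbf{Part 2: joining good points.} Let $x\neq y$ be in $G$ and let $u=(y-x)/|y-x|$. Choose $v$ uniformly at random in $B_\rho(0)$, and consider the polygonal path
\[
x\to x+v\to y+v\to y
\]
with middle segment $\sigma_v$. By Part 1, the probability that one of the two outer segments meets $\Sigma$ is at most $\frac14$. Projecting $\Sigma$ to $u^\perp$ shows that $\sigma_v$ meets $\Sigma$ with probability at most $C\rho^{-3}$.

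Let $\mathcal T$ be the $\rho$-neighborhood of the real line through $x$ and $y$. By Fubini's theorem, for any measurable $h\geq0$ the expectation of the Euclidean line integral $\int_{\sigma_v}h$ is at most $C\rho^{-3}\int_{\mathcal T}h\dvol_0$. In particular, the expected length of $\sigma_v\setminus G$ is at most $C\rho^{-3}$. The tube $\mathcal T$ is covered by the complex lines parallel to $x+\C u$ at distance at most $\rho$ from it. So Proposition \ref{PropT} gives
\[
\int_{\mathcal T}T(u,Ju)\dvol_0\leq3\pi\cdot\pi\rho^2,
\]
and the expectation of $\int_{\sigma_v}T(u,Ju)$ is at most $C/\rho$.

Fix a sufficiently large universal $\rho$. By Markov's inequality, there is a $v$ for which the path misses $\Sigma$, the set $\sigma_v\setminus G$ has length at most $1$, and $\int_{\sigma_v}T(u,Ju)\leq1$. This path lies in $M$, and its part outside $G$ has Euclidean length at most $2\rho+1$. Since $|u|_g=\sqrt{1+T(u,Ju)}\leq1+\frac12T(u,Ju)$, its $g$-length is at most $|x-y|+\frac12+2e\rho$.

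\medskip\noindent\textbf{Part 3: the excision.} For $x\in M$, let $w(x)\in[0,\infty]$ be the infimum of the Euclidean lengths of paths in $M$ from $x$ to $G$. On each component of $M$, either $w$ is locally $1$-Lipschitz or $w\equiv\infty$. Since $|\{w>0\}|\leq C$, the coarea formula gives $s\in(2\rho+2,2\rho+3)$ with $\area_0\{w=s\}\leq C$. Define
\[
N=\{x\in M:w(x)<s\},\qquad Z=X\setminus\Psi^{-1}(N).
\]
The set $N$ is open and contains $G$, so $Z$ is compact. We have $\del Z\subset\Sigma\cup\{w=s\}$, so $\area_g(\del Z)\leq C$. By Lemma \ref{LemVol},
\[
\vol_g(Z)\leq\vol_g\{f\geq1\}+e^2|M\setminus G|\leq C.
\]
The paths of Part 2 satisfy $w\leq2\rho+1$, so they lie in $N$. Every point of $N$ is joined to $G$ by a path in $M$ of Euclidean length less than $s$, and such a path stays in $N$. Concatenating these paths proves the last inequality in \eqref{dist}. The first is Theorem \ref{ThmSchwarz}. Finally, $N$ is $C$-dense in $\R^4$ because $|\R^4\setminus N|\leq C$, and this gives the GH estimate.
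\end{proof}

\begin{remark}\label{RemSharp}
The Burns metric $\frac i2\del\delbar(|z|^2+3\m\log|z|^2)$ on the blow-up of $\C^2$ is scalar flat \cite{LeB} and has mass $\m$. It satisfies $\vol_g\Psi^{-1}(B_r(0))=\frac{\pi^2}2(r^4+6\m r^2)$, so the constant $3$ in \eqref{VolComp} is sharp.

For this metric, $d_g(x,y)>|\Psi(x)-\Psi(y)|$ unless $\Psi(x)$ and $\Psi(y)$ lie on a complex line through $0$. Take $\m=1$, any $V>0$, and a compact set $Q$ of volume $2V$. For small $c>0$, the pairs in $Q\times Q$ for which the two distances differ by less than $c$ have measure less than $V^2$. So every $Z$ of volume at most $V$ leaves a pair for which they differ by at least $c$. Rescaling shows that the error in \eqref{dist} cannot be made $o(\sqrt\m)$ while $\vol_g(Z)=\OO(\m^2)$.
\end{remark}

\subsection{Intrinsic Flat Stability}

We use integral currents in metric spaces \cite{AK}. The intrinsic flat distance $d_{\mathcal F}(S_1,S_2)$ of \cite{SW} is the infimum of $\mathbf M(A)+\mathbf M(B)$ over all distance preserving embeddings $\iota_1,\iota_2$ into a common complete metric space and all integral currents $A,B$ with $\iota_{1\#}S_1-\iota_{2\#}S_2=A+\del B$. A ball always carries the restricted distance and the current of integration over it. Geodesic balls in a complete manifold have finite perimeter, since their boundaries lie in smooth images of spheres. The next lemma is a standard filling estimate; compare \cite[Appendix]{HLS} and the ``volume above, distance below'' principle of \cite{APS}.

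\begin{lemma}\label{LemFill}
Let $Y_1$ be a complete oriented Riemannian $n$-manifold, $Y_2$ a complete metric space, and $F\colon Y_1\to Y_2$ a $\Lambda$-Lipschitz map. Let $U\subset Y_1$ be a bounded set of finite perimeter on which $F$ changes distances by at most $h>0$. Then for integral $n$-currents $S_j$ in $Y_j$,
\[
d_{\mathcal F}(S_1,S_2)\leq\mathbf M(S_1-\cur U)+\mathbf M(S_2-F_\#\cur U)+C(n,\Lambda)\,h\,(\vol U+\Per U).
\]
\end{lemma}

\begin{proof}
We may assume $U\neq\emptyset$. Extend the two metrics to $Y_1\sqcup Y_2$ by
\[
d(y_1,y_2)=\inf_{x\in U}\big(d(y_1,x)+h+d(F(x),y_2)\big).
\]
The hypothesis on $U$ gives the triangle inequality. Embed this space isometrically in a Banach space, where $\|F(x)-x\|\leq h$ for $x\in\overline U$. The map $H(t,x)=x+\frac th(F(x)-x)$ on $[0,h]\times\overline U$ is $(\Lambda+2)$-Lipschitz, and
\[
F_\#\cur U-\cur U=\del H_\#\big([0,h]\times\cur U\big)+H_\#\big([0,h]\times\del\cur U\big).
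\]
The two pushforwards under $H$ have masses at most $C(n,\Lambda)h\vol U$ and $C(n,\Lambda)h\Per U$.
\end{proof}

\begin{theorem}\label{ThmFlat}
Let $p\in X$, $\epsilon=\sqrt\m+d_g(p,X\setminus Z)$ and $r\geq\epsilon$. Then, with $\bar B_r$ a closed ball in $\R^4$,
\[
d_{\mathcal F}\big(\bar B_g(p,r),\bar B_r\big)\leq C\epsilon(r^3+r^4),\qquad\Big|\vol_g\bar B_g(p,r)-\frac{\pi^2}2r^4\Big|\leq C\epsilon r^3 .
\]
In particular, Theorem \ref{D} holds.
\end{theorem}

\begin{proof}
Center $\bar B_r$ at $\Psi(p)$, and put $B=\bar B_g(p,r)$ and $U=\Psi^{-1}(\bar B_r)\setminus Z$. Since $\Psi$ is $1$-Lipschitz, $B\setminus U\subset Z$. By \eqref{dist}, applied at a point of $X\setminus Z$ within distance $\epsilon$ of $p$,
\[
d_g(p,x)\leq|\Psi(p)-\Psi(x)|+C\epsilon\qquad\text{for }x\notin Z.
\]
So $\Psi(U\setminus B)$ lies within $C\epsilon$ of $\del B_r$. As $g_0\leq g\leq e^2g_0$ off $Z$, Theorem \ref{ThmExcision} gives
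\[
\vol_g(B\triangle U)\leq C\epsilon r^3,\qquad|\bar B_r\setminus\Psi(U)|\leq C\m^2,\qquad\vol_gU\leq Cr^4,\qquad\Per_gU\leq Cr^3 .
\]
Lemma \ref{LemFill} with $F=\Psi$ and $h=C\sqrt\m$ proves the first estimate. For the second, note that $|\vol_gU-\frac{\pi^2}2r^4|\leq C\m r^2$ by \eqref{VolComp} and the bound on $\vol_g(Z)$.

In the setting of Theorem \ref{D} we have $\vol_{g_i}(Z_i)\to0$. By \eqref{noncollapse}, for each $s>0$ the ball $B_{g_i}(p_i,s)$ is eventually not contained in $Z_i$. Thus $\epsilon_i\to0$, and the two estimates give the convergence.
\end{proof}

\begin{corollary}\label{CorRicci}
There is a universal $c>0$ such that $\Ric_g\geq-c\,\m^{-1}g$ implies $d_{GH}(X,\R^4)\leq C\sqrt\m$.
\end{corollary}

\begin{proof}
Let $\m=1$ and $c=s^{-2}$, with $s\geq1$ to be chosen. Suppose $d_g(x,X\setminus Z)=s$ for some $x$. Then $B_g(x,s)\subset Z$, while $B_g(x,3s)$ contains a closed ball of radius $s$ centered in $X\setminus Z$. Theorem \ref{ThmFlat} and Bishop--Gromov comparison give
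\[
\frac{\pi^2}2s^4-Cs^3\leq\vol_gB_g(x,3s)\leq C\vol_gB_g(x,s)\leq C,
\]
with constants independent of $s$. This is false for a large universal $s$. For that $s$, the set $X\setminus Z$ is $s$-dense in the connected space $X$, and Theorem \ref{ThmExcision} finishes the proof.
\end{proof}

\section{Families of K\"ahler Metrics with Shortcuts on $\C^m$, $m\geq3$}\label{SecEx}

As in the Riemannian constructions of \cite{LNN,KX}, we shorten a curve by a deformation spread over many scales. To keep the metric K\"ahler, we build its potential by superposing smoothings of $-|z|^{4-2m}$. For $m\geq3$, the complex Hessian of this function is negative in the radial direction. Its counterpart for $m=2$ is $\log|z|^2$, which is plurisubharmonic, in agreement with Theorem \ref{ThmSchwarz}.

\subsection{The K\"ahler Potential}

Let $a=m-2\geq1$, $e_1=(1,0,\dots,0)\in\C^m$ and $I=\{te_1:-1\leq t\leq1\}$. Let $\rho$ be the Euclidean distance to $I$. For $0<\delta\leq\frac14$, put $L=\log(1/\delta)>1$ and define the smooth function
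\[
\phi_\delta(z)=-\frac1L\int_\delta^1\!\!\int_{-1}^1\frac{s^{2a}}{q^a}\,dt\,ds,\qquad q=|z-(t+2is)e_1|^2+s^2 .
\]
In this section, the positive constants $c,C$ depend only on $m$ and on the number of derivatives taken.

\begin{lemma}\label{LemPot}
The function $\phi=\phi_\delta$ has the following properties.
\begin{enumerate}[(i)]
\item $|\del^2\phi|\leq C$, $|\del^3\phi|\leq C(\rho+\delta)^{-1}$, and $|\del^k\phi|\leq CL^{-1}\rho^{-2a-k}$ for all $k\geq0$.
\item $-\Delta_0^2\phi>0$ and $|\del^2\phi||\del^4\phi|\leq C(-\Delta_0^2\phi)$ on $\C^m$.
\item $\phi_{1\bar1}\leq-c$ on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t_0e_1$ be the point of $I$ nearest to $z$. For $|t|\leq1$, $q$ is comparable to $|z-te_1|^2+s^2$, and hence to $\rho^2+(t-t_0)^2+s^2$. Since $|\del^kq^{-a}|\leq Cq^{-a-k/2}$, the last bound in (i) is immediate. Integrating first in $t$ also gives
\begin{equation}\label{deriv}
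|\del^k\phi|\leq\frac CL\int_\delta^1s^{2a}(\rho+s)^{1-2a-k}ds\leq\frac CL\int_\delta^1(\rho+s)^{1-k}ds .
\end{equation}
The cases $k=2,3$ complete (i).

(ii) Differentiating in $\R^{2m}$ gives $\Delta_0q^{-b}=4b(b+1-m)q^{-b-1}-4b(b+1)s^2q^{-b-2}$. Applying this twice, we find
\begin{equation}\label{bilap}
-\Delta_0^2\phi=\frac{16a(a+1)(a+2)(a+3)}{L}\int_\delta^1\!\!\int_{-1}^1\frac{s^{2a+4}}{q^{a+4}}\,dt\,ds>0 .
\end{equation}
Suppose $\rho\leq\frac14$, and put $\sigma=\rho+\delta\leq\frac12$. Restricting the integral to $\sigma\leq s\leq2\sigma$ and $|t-t_0|\leq\sigma$ gives $-\Delta_0^2\phi\geq cL^{-1}\sigma^{-2}$. On the other hand, $|\del^2\phi||\del^4\phi|\leq CL^{-1}\sigma^{-2}$ by \eqref{deriv}.

If $\rho\geq\frac14$, restricting to $s\geq\frac12$ gives $-\Delta_0^2\phi\geq cL^{-1}\rho^{-2a-8}$, while $|\del^2\phi||\del^4\phi|\leq CL^{-2}\rho^{-4a-6}$ by (i). Since $a\geq1$, we have $4a+6\geq2a+8$. This proves (ii).

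(iii) At $z=t_0e_1\in I$ we have $q=\zeta+s^2$, where $\zeta=(t-t_0)^2+4s^2$. Therefore
\[
\del_{z_1}\del_{\bar z_1}(-q^{-a})=a\,q^{-a-2}(s^2-a\zeta)\leq-\tfrac35\,q^{-a-1}.
\]
The set of $t\in[-1,1]$ with $|t-t_0|\leq s$ has length at least $s$, and $q\leq6s^2$ on it. Hence $\phi_{1\bar1}\leq-cL^{-1}\int_\delta^1s^{-1}ds=-c$.
\end{proof}

\subsection{The Metrics and Their Limit}

\begin{prop}\label{PropEx}
There is $\kappa_0=\kappa_0(m)>0$ such that, for $0<\kappa\leq\kappa_0$ and $0<\delta\leq\frac14$, the form
\[
\omega_\delta=\tfrac i2\del\delbar\big(|z|^2+\kappa\phi_\delta\big)
\]
defines a K\"ahler metric $g_\delta$ on $\C^m$ with the following properties.
\begin{enumerate}[(i)]
\item $|g_\delta-g_0|\leq C\kappa$, and \eqref{AE} holds with $\tau=2m-2$, uniformly in $\delta$.
\item The scalar curvature is positive and integrable, and $\m(g_\delta)\leq C/\log(1/\delta)$.
\item There is no closed minimal hypersurface.
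\item $g_\delta(e_1,e_1)\leq1-c\kappa$ on $I$, while $g_\delta\to g_0$ in $C^\infty_{\mathrm{loc}}(\C^m\setminus I)$ as $\delta\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (i) and (iv) follow directly from Lemma \ref{LemPot}. For (ii), let $h_{j\bar k}=\delta_{jk}+\kappa\phi_{j\bar k}$. Then
\begin{align*}
R_{g_\delta}=-4h^{j\bar k}\del_j\del_{\bar k}\log\det h
&=-4\kappa\,h^{j\bar k}h^{p\bar l}\phi_{j\bar kp\bar l}+4|\del h|_h^2\\
&\geq-\frac\kappa4\Delta_0^2\phi-C\kappa^2|\del^2\phi||\del^4\phi| ,
\end{align*}
where $|\del h|_h$ is the $h$-norm of the tensor $(\del_jh_{p\bar l})$. For small $\kappa_0$ this is positive by Lemma \ref{LemPot}(ii). The same formula, with \eqref{bilap} and Lemma \ref{LemPot}(i), shows that $R_{g_\delta}=\OO(r^{-2m-4})$. Since $|\del g_\delta|\leq CL^{-1}r^{1-2m}$ for $r\geq2$, the bound on the mass follows from \eqref{ADM}.

For (iii), let $u$ be the squared Euclidean distance to the real line $\R e_1$. Then $|du|_0\leq2\rho$, and the Christoffel symbols of $g_\delta$ are bounded by $C\kappa(\rho+\delta)^{-1}$. So the $g_\delta$-Hessian of $u$ differs by at most $C\kappa$ from its Euclidean Hessian, whose eigenvalues are $0,2,\dots,2$. For small $\kappa_0$, its trace over every hyperplane is positive. Thus $u$ is strictly subharmonic on every minimal hypersurface, and none can be closed.
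\end{proof}

The following theorem, with $\kappa$ small in terms of $\epsilon$, completes the proof of Theorem \ref{E}.

\begin{theorem}\label{ThmEx}
Fix $0<\kappa\leq\kappa_0$. There are $\delta_i\to0$ and a distance $d_\infty$ on $\C^m$ such that the metrics $g_i=g_{\delta_i}$ satisfy the following.
\begin{enumerate}[(i)]
\item $d_{g_i}\to d_\infty$ locally uniformly. In particular, $(\C^m,d_{g_i},0)\to(\C^m,d_\infty,0)$ in the pointed GH sense.
\item For almost every $r>0$, $\bar B_{g_i}(0,r)\to\bar B_{d_\infty}(0,r)$ in the intrinsic flat sense.
\item No neighborhood of $0$ in $(\C^m,d_\infty)$ is isometric to a subset of $\R^{2m}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The distances $d_{g_\delta}$ are uniformly bi-Lipschitz to the Euclidean distance $d_0$. The Arzel\`a--Ascoli theorem gives (i), with $d_\infty$ bi-Lipschitz to $d_0$.

By the coarea formula, for almost every $r$ the set $U=\bar B_{d_\infty}(0,r)$ has finite perimeter and $\{d_\infty(0,\cdot)=r\}$ is a null set. For such $r$, (i) gives $|\bar B_{g_i}(0,r)\triangle U|\to0$. Lemma \ref{LemFill}, applied to the identity map $(\C^m,g_i)\to(\C^m,d_\infty)$, proves (ii).

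For (iii) we use Proposition \ref{PropEx}(iv). It shows that $d_\infty=d_0$ near each point outside $I$. Since $I$ is a null set, the $2m$-dimensional Hausdorff measure of $d_\infty$ is Lebesgue measure. Every segment can be approximated by segments that miss $I$, so $d_\infty\leq d_0$. Finally, for $0<r\leq1$,
\[
d_\infty(0,re_1)\leq\sqrt{1-c\kappa}\;r<r .
\]
Thus $B_{d_\infty}(0,r)$ contains both the Euclidean ball $B_r(0)$ and a neighborhood of $re_1$. Its Hausdorff measure is strictly larger than $|B_r(0)|$, so it does not embed isometrically in $\R^{2m}$.
\end{proof}

Precompact integral current spaces at intrinsic flat distance zero are isometric \cite{SW}. So the balls in (ii) do not converge to Euclidean balls, although \eqref{noncollapse} holds. Removing sets $Z_i$ with $\vol_{g_i}(Z_i)\to0$ does not help if the ambient distance is kept: their complements are $o(1)$-dense, and so have the same GH limit. Hence, for $m\geq3$, the induced length metric in the excision theorem of \cite{Kle} cannot be replaced by the ambient distance.

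\end{document}
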